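\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}
\title{Degeneration limits of Virasoro vertex operators\\ from a formal singular vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of the theorem of Nagoya and Nakagawa that a composition of two Virasoro vertex operators between Verma modules of rank $r$ degenerates to a vertex operator between Verma modules of rank $r+1$. We show that the vertex operators of all ranks come from one formal singular vector, evaluated on the derivatives of the free boson current. The degeneration then reduces to the collision of two poles of a rational function. The proof treats all $r\geq0$ together and uses no screening integrals. We deduce the expansions at infinity of the fifth and fourth Painlev\'e $\tau$ functions.
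\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Virasoro vertex operators}

The conformal blocks of two-dimensional conformal field theory \cite{BPZ} are matrix elements of products of vertex operators for the Virasoro algebra. Blocks with irregular singular points arise from Gaiotto's work on asymptotically free gauge theories \cite{G}. A singular point of rank $r$ is represented by a joint eigenvector $\ket{\Lambda}$ of the generators $L_n$ with $n\geq r$. This vector generates a Verma module $M^{[r]}_\Lambda$ of rank $r$, and the ordinary Verma modules are those of rank $0$.

In 2012, Gaiotto and Teschner \cite{GT} proposed to raise the rank by a collision of singular points. They rearranged the expansion of a product of two vertex operators and checked that its first terms have limits. In 2015, Nagoya \cite{N15} defined vertex operators between Verma modules of positive rank and proved that they exist and are unique. Lisovyy, Nagoya and Roussillon \cite{LNR} then treated the passage from rank $0$ to rank $1$.

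In 2026, Nagoya and Nakagawa \cite{NN} established the degeneration for every rank. As they explain, the recursion relations identify the limit, and the difficulty is to show that it exists. They do this with multiple screening integrals, separately for $r=0$ and $r\geq1$. Their argument involves changes of variables, asymptotic expansions with remainder estimates, a cancellation of divergent terms, and interpolation in the number of screening charges. Screening integrals also underlie the later combinatorial formula for the rank-one block \cite{N26b}.

\subsection{Main results}

Consider two vertex operators $M^{[r]}_\Lambda\to M^{[r]}_{\tilde\Lambda}\to M^{[r]}_{\Lambda'}$, with scalar prefactors $e(w)$ and $e_{\mathrm{out}}(z)$ as in \eqref{eq:action}. For an exponent $A$, the rearranged expansion of their composition is the identity of formal series in $w$
\begin{equation}\label{eq:rearranged}
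\Phi^{\Delta_z}_{\Lambda',\tilde\Lambda}(z)\,\Phi^{\Delta}_{\tilde\Lambda,\Lambda}(w)\ket{\Lambda}
=e_{\mathrm{out}}(z)\,e(w)\left(1-\frac wz\right)^{A}\sum_{k\geq0}\ket{R_k(z)}w^k ,
\end{equation}
which defines the vectors $\ket{R_k(z)}$. Our purpose is to give a simple proof of the following result, which combines Theorems 1.1 and 1.2 of \cite{NN}.

\begin{theorem}\label{thm:intro}
Let $r\geq0$. In the limit $z\to0$ specified in Section \ref{sec:degeneration}, the vectors $\ket{R_k(z)}$ tend, coefficient by coefficient, to the coefficients of $\Phi^\Delta_{\Gamma',\Gamma}(w)\ket{\Gamma}$, where $\Gamma$ and $\Gamma'$ are weights of rank $r+1$.
\end{theorem}

The precise statement is Theorem \ref{thm:main}. The proof rests on a formula for the general vertex operator in terms of the free boson $\varphi$. Informally, it reads
\[
\Phi^\Delta_{\tilde\Lambda,\Lambda}(w)={:}\,e^{\beta\varphi(w)}\,
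\Omega\bigl(\varphi'(w),\varphi''(w),\tfrac1{2!}\varphi'''(w),\ldots\bigr){:}\,,
\]
where $\Omega=y_1^\gamma+\cdots$ is a singular vector containing a complex power of its first variable (Proposition \ref{prop:formula}). The series $\Omega$ depends neither on $\Lambda$ nor on $r$. These enter only through the classical value $j(w)$ of the current $\varphi'(w)$, a rational function with a pole of order $r+1$ at $0$. A free field operator at $z$ adds a simple pole to $j(w)$, and the two poles merge into one of order $r+2$. The homogeneity of $\Omega$ accounts for the exponent $A$, and once $(1-w/z)^A$ is removed, each term of the formula has a limit by itself. So there is nothing to estimate, cancel or interpolate. Apart from the standard free field formulas, the proof quotes only the existence and uniqueness of vertex operators, which the statement already presupposes.

Several ingredients have precedents. Singular vectors with complex powers of a generator go back to Malikov, Feigin and Fuchs \cite{MFF} and, for powers of $L_{-1}$, to Kent \cite{K}. The polynomial singular vectors of Fock spaces are the rectangular Jack polynomials \cite{MY}. Equations of the same form as those for $\Omega$ occur as Virasoro constraints in the enumeration of maps \cite{KZ,CDO}. We use no result of these papers. The idea of expressing $\ket{R_k}$ through $\ket{R_0}$, so that the outer operator may be replaced by a free field, is taken from \cite{GT,NN}. We have not found Proposition \ref{prop:formula}, or its use for degenerations, in the literature.

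\subsection{Painlev\'e equations and $\tau$ functions}

Gamayun, Iorgov and Lisovyy \cite{GIL,GIL2} expressed the sixth Painlev\'e $\tau$ function as a Fourier series of conformal blocks of central charge $1$. Nagoya \cite{N15} conjectured analogous expansions at $t=\infty$ for the fifth and fourth equations, and these were obtained by degeneration in \cite[Theorems 1.3 and 1.4]{NN}. An approach through the Neveu--Schwarz algebra \cite{N26a} gives bilinear equations but does not evaluate the Fourier coefficients. The blocks in question are
\begin{align*}
\F_{\mathrm V}(b;t)&=t^{-2\theta_t^2}\bra{\theta_0^2}\Phi^{\theta_t^2}_{(\theta-b,1/4),(\theta,1/4)}(1/t)\ket{(\theta,1/4)},\\
\F_{\mathrm{IV}}(b;t)&=t^{-2\theta_t^2}\bra{0}\Phi^{\theta_t^2}_{(\theta_*-b,0,1/4),(\theta_*,0,1/4)}(1/t)\ket{(\theta_*,0,1/4)}.
\end{align*}
The anti-involution $L_n\mapsto L_{-n}$ turns them into the dual blocks used in \cite{NN}. Below, $G$ is the Barnes function.

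\begin{theorem}\label{thm:tau}
For $\varrho,b\in\C$, the formal series
\[
\tau_{\mathrm V}(t)=\sum_{n\in\Z}e^{2\pi in\varrho}(-1)^{n(n+1)/2}C_{\mathrm V}(b+n)\F_{\mathrm V}(b+n;t),
\]
\[
\tau_{\mathrm{IV}}(t)=\sum_{n\in\Z}e^{2\pi in\varrho}C_{\mathrm{IV}}(b+n)\F_{\mathrm{IV}}(b+n;t),
\]
where
\[
C_{\mathrm V}(b)=\prod_\pm G(1\pm\theta_0+\theta-b)G(1+\theta_t\pm b),\quad
C_{\mathrm{IV}}(b)=G(1+\theta_*-b)\prod_\pm G(1+\theta_t\pm b),
\]
satisfy the equations \eqref{eq:P5} and \eqref{eq:P4} for the fifth and fourth Painlev\'e $\tau$ functions.
\end{theorem}

Section \ref{sec:vo} constructs $\Omega$ and proves the formula for vertex operators. Section \ref{sec:degeneration} takes the limit. Section \ref{sec:tau} deduces Theorem \ref{thm:tau} along the route $\mathrm{VI}\to\mathrm V\to\mathrm{IV}$ of \cite{NN}.

\section{Vertex operators}\label{sec:vo}

\subsection{Regular and irregular vertex operators}

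Write the central charge as $1-12\rho^2$ with $\rho\in\C$, and put $\Delta(x)=\frac12x(x-2\rho)$. For $r\geq0$ and $\Lambda=(\Lambda_r,\ldots,\Lambda_{2r})$, the Verma module $M^{[r]}_\Lambda$ is induced from a vector with $L_n\ket\Lambda=\Lambda_n\ket\Lambda$ for $n\geq r$, where $\Lambda_n=0$ for $n>2r$. It has the basis $L_\nu\ket\Lambda$, $\nu\in I_r$, where
\[
I_r=\{(\nu_1,\ldots,\nu_\ell)\mid \ell\geq0,\ \nu_1\leq\cdots\leq\nu_\ell<r\},\qquad L_\nu=L_{\nu_1}\cdots L_{\nu_\ell}.
\]
A vertex operator $\Phi(w)=\Phi^\Delta_{\tilde\Lambda,\Lambda}(w)\colon M^{[r]}_\Lambda\to M^{[r]}_{\tilde\Lambda}$ satisfies
\begin{gather}
[L_n,\Phi(w)]=w^n\bigl(w\partial_w+(n+1)\Delta\bigr)\Phi(w)\qquad(n\in\Z),\label{eq:comm}\\
\Phi(w)\ket\Lambda=e(w)\sum_{m\geq0}\ket{v_m}w^m,\qquad
e(w)=w^\alpha\exp\Bigl(\sum_{k=1}^r\frac{\beta_k}{w^k}\Bigr),\qquad \ket{v_0}=\ket{\tilde\Lambda}.\label{eq:action}
\end{gather}
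Since the source is an induced module, giving $\Phi(w)$ amounts to giving a series $\Psi$ of the form \eqref{eq:action} such that
\begin{equation}\label{eq:ward}
(L_n-\Lambda_n)\Psi=w^n\bigl(w\partial_w+(n+1)\Delta\bigr)\Psi\qquad(n\geq r).
\end{equation}
For $r=0$ the operator exists and is unique when the target is irreducible. For $r\geq1$ and $\Lambda_{2r}\neq0$ there is exactly one operator with given $\Lambda,\Delta,\beta_r$, and its target has weight $\tilde\Lambda_n=\Lambda_n-\delta_{n,r}r\beta_r$ \cite[Theorem 2.12]{N15}. In both cases the coordinates of $\ket{v_m}$ are rational in the parameters.

The Poincar\'e--Birkhoff--Witt theorem provides the following functionals, normalized to be $1$ on the generator. On $M^{[0]}_\Delta$ and on every $M^{[1]}_\Lambda$ there is a functional $\bra\Delta$ with $\bra\Delta L_n=\delta_{n,0}\Delta\bra\Delta$ for $n\leq0$. On $M^{[1]}_{(0,\Lambda_2)}$ and on every $M^{[2]}_\Lambda$ there is a functional $\bra0$ with $\bra0L_n=0$ for $n\leq1$.

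\subsection{Free field representation}

Let $B=\C[p_1,p_2,\ldots]$ with $\deg p_k=k$. Given $\lambda=(\lambda_0,\ldots,\lambda_r)$, set $\lambda_k=0$ for $k>r$. The Fock module $F_\lambda$ is the space $B$ with the operators
\[
a_{-k}=p_k,\qquad a_0=\lambda_0,\qquad a_k=k\partial_{p_k}+\lambda_k\qquad(k\geq1).
\]
With $a(x)=\varphi'(x)=\sum_na_nx^{-n-1}$, the Virasoro algebra acts by
\begin{equation}\label{eq:T}
\sum_nL_nx^{-n-2}=\tfrac12\,{:}a(x)^2{:}+\rho\,a'(x).
\end{equation}
The vector $1\in F_\lambda$ is an eigenvector of $L_n$, $n\geq r$, with eigenvalue
\begin{equation}\label{eq:weight}
\Lambda_n=\frac12\sum_{k=0}^n\lambda_k\lambda_{n-k}-(n+1)\rho\lambda_n .
\end{equation}
We call $\Lambda$ the weight of $\lambda$. Multiplication by $\exp(\sum_{k\geq1}\lambda_kp_k/k)$ embeds $F_\lambda$ in the completion $\overline F_{\lambda_0}=\C[[p_1,p_2,\ldots]]$ of the ordinary Fock module $F_{(\lambda_0)}$. The free field operator ${:}e^{\lambda_z\varphi(z)}{:}$ raises $\lambda_0$ by $\lambda_z$, satisfies \eqref{eq:comm} with dimension $\Delta(\lambda_z)$, and acts on $g\in F_\lambda$ by
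\begin{equation}\label{eq:free}
g\longmapsto z^{\lambda_z\lambda_0}\exp\Bigl(-\lambda_z\sum_{k=1}^r\frac{\lambda_k}{kz^k}\Bigr)
\exp\Bigl(\lambda_z\sum_{k\geq1}\frac{p_kz^k}k\Bigr)\,g\big|_{p_k\mapsto p_k-\lambda_zz^{-k}} .
\end{equation}

The next lemma and its proof are standard; see for instance \cite[Section 3.1]{N26b}.

\begin{lemma}\label{lem:iso}
If $r\geq1$ and $\lambda_r\neq0$, the map $M^{[r]}_\Lambda\to F_\lambda$, $\ket\Lambda\mapsto1$, is an isomorphism.
\end{lemma}
\begin{proof}
For $k\geq1$, the operator $L_{r-k}-\lambda_rp_k$ raises the degree by less than $k$. Hence $L_\nu1=\lambda_r^\ell\,p_{r-\nu_1}\cdots p_{r-\nu_\ell}$ plus terms of lower degree, for every $\nu\in I_r$.
\end{proof}

\subsection{A formula for the general vertex operator}

Fix $\beta,\Delta\in\C$ and put
\[
\gamma=\Delta-\Delta(\beta),\qquad \tilde\lambda=(\lambda_0+\beta,\lambda_1,\ldots,\lambda_r).
\]
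From now on $\Lambda$ and $\tilde\Lambda$ are the weights of $\lambda$ and $\tilde\lambda$. We let the Virasoro algebra act on functions of new variables $y_1,y_2,\ldots$ by \eqref{eq:T}, with $a_{-k}=y_k$, $a_0=\beta$ and $a_k=k\partial_{y_k}$. The letter $\mu$ denotes a partition all of whose parts are at least $2$, and $y_\mu=\prod_iy_{\mu_i}$.

\begin{lemma}\label{lem:Omega}
There is a formal series $\Omega=\sum_\mu\omega_\mu\,y_1^{\gamma-|\mu|}y_\mu$, with $\omega_\mu\in\C$ and $\omega_\emptyset=1$, such that $L_n\Omega=\delta_{n,0}\Delta\,\Omega$ for all $n\geq0$.
\end{lemma}
\begin{proof}
The pairing
\[
\langle f,g\rangle=g(-\partial_{y_1},-2\partial_{y_2},-3\partial_{y_3},\ldots)f\,\big|_{y=(1,0,0,\ldots)}
\]
identifies $\C[[y_1-1,y_2,y_3,\ldots]]$ with the full dual of $F_{(2\rho-\beta,-1)}$. The transpose of $a_n$ is $2\rho\delta_{n,0}-a_{-n}$, so the transpose of $L_n$ is $L_{-n}$. By Lemma \ref{lem:iso}, $F_{(2\rho-\beta,-1)}$ is a Verma module of rank one. Let $\Omega$ be the series that represents the functional $\bra\Delta$ on it. Then $L_n\Omega=\delta_{n,0}\Delta\,\Omega$ for $n\geq0$, and $\Omega(1,0,\ldots)=1$. The equation for $n=0$ reads $\sum_kky_k\partial_{y_k}\Omega=\gamma\Omega$. It forces the coefficient of $y_\mu$ to be a constant multiple of $y_1^{\gamma-|\mu|}$.
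\end{proof}

We now substitute the derivatives of the current into $\Omega$. Put
\[
j(x)=\sum_{k=0}^r\lambda_kx^{-k-1},\qquad p(x)=\sum_{k\geq1}p_kx^{k-1},\qquad
E=\exp\Bigl(\beta\sum_{k\geq1}\frac{p_kw^k}{k}\Bigr).
\]
For a finite linear combination $v$ of monomials $y_1^{\,a}y_\mu$ with $a\in\C$, define
\[
S(v)=w^{\beta\lambda_0}\exp\Bigl(-\beta\sum_{k=1}^r\frac{\lambda_k}{kw^k}\Bigr)E\,v(y_1,y_2,\ldots)
\quad\text{at}\quad y_k=\frac{\partial_w^{k-1}\bigl(j(w)+p(w)\bigr)}{(k-1)!}.
\]
Powers of $y_1$ are expanded about the leading term $\lambda_rw^{-r-1}$, where $\lambda_r\neq0$, and $S(v)$ is regarded as a series in $w$ with coefficients in $F_{\tilde\lambda}$. For polynomial $v$, the next lemma is the usual operator product expansion with the stress tensor. Its proof needs only the chain rule, so complex powers are allowed.

\begin{lemma}\label{lem:local}
For $n\geq r$,
\[
(L_n-\Lambda_n)S(v)=w^{n+1}\partial_wS(v)+\sum_{m=0}^n\binom{n+1}{m+1}w^{n-m}S(L_mv).
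\]
\end{lemma}
\begin{proof}
On $F_{\tilde\lambda}$ we have $a(x)=j(x)+p(x)+D_p(x)$, where $D_p(x)=\beta/x+\sum_{k\geq1}kx^{-k-1}\partial_{p_k}$. Define $D_y$ in the same way with $\partial_{y_k}$. Since $\partial y_l/\partial p_k=\binom{k-1}{l-1}w^{k-l}$ and $k\partial_{p_k}E=\beta w^kE$, the chain rule gives
\begin{equation}\label{eq:chain}
D_p(x)S(v)=S\bigl(D_y(x-w)v\bigr),
\end{equation}
with negative powers of $x-w$ expanded in $w/x$. The operator $L_n$ is the coefficient of $x^{-1}$ in
\begin{equation}\label{eq:split}
x^{n+1}\Bigl[\tfrac12(j+p)^2+\rho(j+p)'\Bigr]+x^{n+1}\Bigl[(j+p)D_p+\tfrac12D_p^2+\rho D_p'\Bigr].
\end{equation}
As $n\geq r$, the product $x^{n+1}(j+p)$ has no pole at $x=0$. So the first term contributes $\Lambda_n$. For the same reason, and by \eqref{eq:chain}, the second term applied to $S(v)$ is a finite sum of expressions $g(x)(x-w)^{-l-1}$ with $g$ a power series. The coefficient of $x^{-1}$ in such an expression is $g^{(l)}(w)/l!$, its residue at $x=w$.

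At $x=w$ we have $j(x)+p(x)=\sum_ky_k(x-w)^{k-1}$. Thus the second bracket becomes the field \eqref{eq:T} in the variables $y_k$ at the point $x-w$, up to terms regular at $x=w$. The residue is therefore $\sum_{m=-1}^n\binom{n+1}{m+1}w^{n-m}S(L_mv)$. Finally, $L_{-1}=\beta y_1+\sum_kky_{k+1}\partial_{y_k}$ and $\partial_wy_k=ky_{k+1}$ give $S(L_{-1}v)=\partial_wS(v)$.
\end{proof}

To sum over the terms of $\Omega$, we clear denominators. For a Laurent series $f(w)$ and a polynomial $q(w)$ with $q(0)=0$ and $qf=1+O(w)$, set
\[
W[f,q]=E\sum_\mu\omega_\mu Y_1^{\gamma-|\mu|}Y_\mu,\qquad
Y_k=\frac{q^k}{(k-1)!}\,\partial_w^{k-1}\bigl(f(w)+p(w)\bigr).
\]
Here $Y_1=1+O(w)$, and its powers are binomial series. In each term, the coefficient of $w^m$ has degree at most $m$ in the $p_k$. Term by term, we have
\begin{equation}\label{eq:homog}
W[f,gq]=g^\gamma\,W[f,q]\qquad\text{for every polynomial } g=1+O(w).
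\end{equation}
Let $\epsilon$ be a further variable, and let $\m$ be the ideal $(\epsilon,w)$ of $B[[\epsilon,w]]$.

\begin{lemma}\label{lem:conv}
Suppose that $q$ and $qf$ belong to $\C[[\epsilon]][w]$ and that $q\in\m^2$. Then $W[f,q]$ converges $\m$-adically to an element of $1+\m$, and its value at $\epsilon=0$ can be computed term by term.
\end{lemma}
\begin{proof}
We have $Y_1=qf+qp\in1+wB[[\epsilon,w]]$ and $kY_{k+1}=q\,\partial_wY_k-kq'Y_k$. Since $q\in\m^2$ and $q'\in\m$, induction gives $Y_k\in\m^{k-1}$. So $Y_\mu$ has order at least $|\mu|/2$.
\end{proof}

\begin{proposition}\label{prop:formula}
Suppose either that $r\geq1$ and $\lambda\in\C^{r+1}$ with $\lambda_r\neq0$, or that $r=0$ and $\lambda_0\in\C((\epsilon))$ has a pole. Then, in $F_{\tilde\lambda}$,
\begin{equation}\label{eq:formula}
\Phi^\Delta_{\tilde\Lambda,\Lambda}(w)\ket\Lambda=\frac{e(w)}N\,W\Bigl[j,\frac{w^{r+1}}{\lambda_r}\Bigr],\qquad
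e(w)=w^{\beta\lambda_0-(r+1)\gamma}\exp\Bigl(-\beta\sum_{k=1}^r\frac{\lambda_k}{kw^k}\Bigr),
\end{equation}
where $N=1$ for $r\geq1$ and $N\in1+\epsilon\,\C[[\epsilon]]$ for $r=0$.
\end{proposition}
\begin{proof}
In both cases Lemma \ref{lem:conv} applies to $f=j$ and $q=w^{r+1}/\lambda_r$. Let $N$ be the value of $W[j,q]$ at $w=0$; it has the stated form. Since $y_k=q^{-k}Y_k$, the series $e(w)W[j,q]$ is $S(\Omega)$ with the constant factor $\lambda_r^\gamma$ omitted.

Apply Lemma \ref{lem:local} to each term of $\Omega$ and add the results. The sums converge and may be regrouped, because $L_m(y_1^{\gamma-|\mu|}y_\mu)$ is a finite combination of monomials $y_1^{\gamma-m-|\mu'|}y_{\mu'}$ with $|\mu'|\geq|\mu|-m-1$. By Lemma \ref{lem:Omega}, only $m=0$ survives, and $e(w)W[j,q]$ satisfies \eqref{eq:ward}. For $r\geq1$, Lemma \ref{lem:iso} and the uniqueness of the vertex operator now give \eqref{eq:formula}.

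For $r=0$, both sides of \eqref{eq:formula} solve \eqref{eq:ward} over $\C((\epsilon))$ with the same leading term. If they differed, the first nonzero coefficient of the difference would be homogeneous of positive degree and killed by all $L_n$, $n\geq1$. But $\lambda_0^{-1}L_n\equiv n\partial_{p_n}$ modulo $\epsilon$, so its leading coefficient in $\epsilon$ would be a constant, a contradiction.
\end{proof}

\begin{example}
The equation $L_1\Omega=0$ gives $\omega_{(2)}=-\gamma(\beta-2\rho)/2$. For $r=1$ we have $Y_1=1+\lambda_0w/\lambda_1+O(w^2)$ and $Y_2=-2w/\lambda_1+O(w^2)$. Hence $\ket{v_1}=\beta p_1+\gamma(\lambda_0+\beta-2\rho)/\lambda_1$.
\end{example}

\section{Degeneration limit of vertex operators}\label{sec:degeneration}

Let $r\geq0$, and fix $c_0,\ldots,c_{r+1}\in\C$ with $c_{r+1}\neq0$. In \eqref{eq:rearranged} we take $\Delta_z=\Delta(\lambda_z)$ and $A=\beta\lambda_z-\gamma$, and we consider the limit
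\begin{equation}\label{eq:scaling}
\lambda_z=\frac{c_0}2+\sum_{i=1}^{r+1}\frac{c_i}{\epsilon^i},\qquad
\lambda_k=\frac{c_0}2\delta_{k,0}-\sum_{i=k+1}^{r+1}\frac{c_i}{\epsilon^{i-k}}\quad(0\leq k\leq r),\qquad
z=\epsilon\to0 .
\end{equation}
These are the parameters of \cite[Theorems 3.1 and 3.2]{NN}. For $r=0$, the momenta called $\lambda_1,\lambda_3,\lambda_4$ there are our $\lambda_0,\lambda_0+\beta,\lambda_z$. Let $\Gamma$ and $\Gamma'$ be the weights of $(c_0,c_1,\ldots,c_{r+1})$ and $(c_0+\beta,c_1,\ldots,c_{r+1})$, and let $\ket{u_k}\in M^{[r+1]}_{\Gamma'}$ be the coefficients of $\Phi^\Delta_{\Gamma',\Gamma}(w)\ket\Gamma$.

\begin{theorem}\label{thm:main}
For all $\rho,\beta,\Delta\in\C$ and $k\geq0$, the following hold in the limit \eqref{eq:scaling}.
\begin{enumerate}
\item[(i)] If the outer operator in \eqref{eq:rearranged} is ${:}e^{\lambda_z\varphi(z)}{:}$, then $\ket{R_k(z)}\to\ket{u_k}$ coefficientwise in $\overline F_{c_0+\beta}$.
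\item[(ii)] For any outer operator of dimension $\Delta_z$ there is a finite expansion
\begin{equation}\label{eq:PBW}
\ket{R_k(z)}=\sum_{\nu\in I_{r+1}}\kappa_{k,\nu}\,L_\nu\ket{R_0(z)}
\end{equation}
whose coefficients become rational functions of $\epsilon$ that are regular at $0$, and $\ket{u_k}=\sum_\nu\kappa_{k,\nu}|_{\epsilon=0}\,L_\nu\ket{\Gamma'}$.
\item[(iii)] If $r=0$ and the target is a fixed irreducible Verma module $M^{[0]}_{\Delta'}$, then $\ket{R_k(z)}\to\ket{u_k}$ coefficientwise in its completion. Here $\ket{\Gamma'}$ is realized as the irregular vector $\ket{\Delta'}+\cdots$ of weight $\Gamma'$.
\end{enumerate}
\end{theorem}

Part (iii) is Theorem 3.1 of \cite{NN}, and part (i) with $r\geq1$ is Theorem 3.2 of \cite{NN}, in which the outer operator is the free field. We first construct the expansion \eqref{eq:PBW}.

\begin{lemma}\label{lem:PBW}
There are rational functions $\kappa_{k,\nu}$ of $z,\lambda_0,\ldots,\lambda_r,\lambda_z$, finitely many nonzero for each $k$, such that \eqref{eq:PBW} holds for every outer operator $\Phi(z)$ satisfying \eqref{eq:comm} with dimension $\Delta_z$, whatever its target.
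\end{lemma}
\begin{proof}
Put $\mathcal L_n=z^n(z\partial_z+(n+1)\Delta_z)$ and $\Psi=\Phi(z)\ket{\tilde\Lambda}=e_{\mathrm{out}}(z)\ket{R_0(z)}$. For $\nu\in I_r$,
\[
\Phi(z)L_\nu\ket{\tilde\Lambda}=(L_{\nu_1}-\mathcal L_{\nu_1})\cdots(L_{\nu_\ell}-\mathcal L_{\nu_\ell})\Psi .
\]
The right side is a combination of subwords of $L_\nu$ applied to derivatives of $\Psi$. Since $\mathcal L_r\Psi=(L_r-\tilde\Lambda_r)\Psi$, each derivative is a polynomial in $L_r$, $z^{\pm1}$, $\Delta_z$ and $\tilde\Lambda_r$ applied to $\Psi$. A subword of $L_\nu$ followed by a power of $L_r$ is a word indexed by $I_{r+1}$. Apply this to the vectors $\ket{v_m}$ of \eqref{eq:action} and multiply by $(1-w/z)^{-A}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The composition.}
Take the outer operator to be the free field, and apply \eqref{eq:free} to \eqref{eq:formula}. The shift $p_k\mapsto p_k-\lambda_zz^{-k}$ adds $\lambda_z/(w-z)$ to $p(w)$ and multiplies $E$ by $(1-w/z)^{\beta\lambda_z}$. Put
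\[
J=j(w)+\frac{\lambda_z}{w-z},\qquad q=\frac{w^{r+1}}{\lambda_r},\qquad Q=\Bigl(1-\frac wz\Bigr)q .
\]
By \eqref{eq:homog}, the shift sends $W[j,q]$ to
\[
\Bigl(1-\frac wz\Bigr)^{\beta\lambda_z}W[J,q]=\Bigl(1-\frac wz\Bigr)^{\beta\lambda_z-\gamma}W[J,Q].
\]
The last exponent is $A$. Since $\lambda_0+\lambda_z=c_0$, we obtain in $\overline F_{c_0+\beta}$
\begin{equation}\label{eq:R}
\sum_{k\geq0}\ket{R_k(z)}w^k=\frac1N\,W[J,Q]\,\exp\Bigl(\sum_{k\geq1}\frac{\lambda_k+\lambda_zz^k}{k}\,p_k\Bigr).
\end{equation}
The computation may be done term by term. For $r\geq1$, finitely many $\mu$ contribute to each power of $w$, so the coefficients are rational in $z$ and the momenta, and \eqref{eq:scaling} may be substituted. For $r=0$ we work over $\C((\epsilon))$. There the coefficient of $w^m$ stays in the finite-dimensional space of polynomials of degree at most $m$, on which the shift is linear and hence $\epsilon$-adically continuous.

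\medskip
\noindent\textbf{Step 2. The collision.}
By \eqref{eq:scaling}, $c_k(\epsilon):=\lambda_k+\lambda_z\epsilon^k$ is a polynomial in $\epsilon$. Its value at $0$ is $c_k$ for $k\leq r+1$ and is $0$ for $k>r+1$. Likewise $-\epsilon\lambda_r$ is a polynomial with value $c_{r+1}$ at $0$. Now
\begin{equation}\label{eq:JQ}
J=\sum_{k=0}^r\frac{c_k(\epsilon)}{w^{k+1}}+\frac{c_{r+1}(\epsilon)}{w^{r+1}(w-\epsilon)},\qquad
Q=\frac{w^{r+1}(w-\epsilon)}{-\epsilon\lambda_r}.
\end{equation}
Thus $Q$ and $QJ$ belong to $\C[[\epsilon]][w]$, and $Q\in\m^2$. By Lemma \ref{lem:conv}, the right side of \eqref{eq:R} contains no negative power of $\epsilon$, and its value at $\epsilon=0$ is
\[
W\Bigl[\,\sum_{k=0}^{r+1}\frac{c_k}{w^{k+1}},\ \frac{w^{r+2}}{c_{r+1}}\Bigr]\exp\Bigl(\sum_{k=1}^{r+1}\frac{c_kp_k}{k}\Bigr).
\]
By Proposition \ref{prop:formula} in rank $r+1$, this is $\sum_k\ket{u_k}w^k$. The coefficients of $\ket{R_k}$ are rational in $\epsilon$, so these values are their limits. This proves (i).

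\medskip
\noindent\textbf{Step 3. An arbitrary outer operator.}
The $\kappa_{k,\nu}$ of Lemma \ref{lem:PBW} do not depend on the outer operator, so we may study them with the free field. Then $L_\nu\ket{R_0}$ tends to $L_\nu\ket{\Gamma'}$, and these limits are linearly independent by Lemma \ref{lem:iso}. If some $\kappa_{k,\nu}$ had a pole at $\epsilon=0$, the most singular coefficient in \eqref{eq:PBW} would, by (i), be a nontrivial linear relation among them. Hence all $\kappa_{k,\nu}$ are regular. Setting $\epsilon=0$ in \eqref{eq:PBW} proves (ii).

\medskip
\noindent\textbf{Step 4. The regular case.}
By (ii), it suffices to prove (iii) for $k=0$. Let $\xi_m$ be the component of level $m$ of $\ket{R_0}$, so that $\xi_0=\ket{\Delta'}$. Equation \eqref{eq:ward} for the outer operator gives
\[
L_n\xi_m=\epsilon^n\bigl(\Delta'+n\Delta(\lambda_z)-\Delta(\lambda_0+\beta)+m-n\bigr)\xi_{m-n}\qquad(n\geq1).
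\]
The scalar factor tends to $c_1(c_0+\beta-2\rho)=\Gamma'_1$ for $n=1$, to $c_1^2/2=\Gamma_2'$ for $n=2$, and to $0$ for $n\geq3$. By irreducibility, the fixed linear map $\xi\mapsto(L_1\xi,\ldots,L_m\xi)$ is injective on level $m\geq1$. So $\xi_m$ converges, by induction on $m$, and the limit of $\ket{R_0}$ is the irregular vector $\ket{\Gamma'}$.
\end{proof}

\begin{remark}\label{rem:prefactor}
The prefactor degenerates as well. Up to a constant, $e(w)(1-w/z)^A$ equals
\[
e(w)(w-\epsilon)^A=w^{\beta c_0-(r+2)\gamma}\exp\Bigl(-\sum_{k\geq1}\frac{\beta c_k(\epsilon)-\gamma\epsilon^k}{kw^k}\Bigr)\qquad(|\epsilon|<|w|),
\]
which tends to the prefactor in \eqref{eq:formula} for rank $r+1$. Its logarithmic derivative in $w$ is $\beta J-\gamma Q'/Q$.
\end{remark}

We record the consequence for conformal blocks. Let $\mathcal O$ be the ring of rational functions of $\epsilon$ that are regular at $0$.

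\begin{corollary}\label{cor:blocks}
Let $r=0$, $\Lambda'=\Delta'$ and $\pi=\bra{\Delta'}$, or let $r=1$, $\Lambda'=(0,\Lambda_2)$ and $\pi=\bra0$. Then
\[
\mathcal B(w,\epsilon):=\sum_{k\geq0}\frac{\pi(R_k)}{\pi(R_0)}\,w^k\in1+w\,\mathcal O[[w]],
\qquad \mathcal B(w,0)=\sum_{k\geq0}\pi(u_k)\,w^k .
\]
\end{corollary}
\begin{proof}
For $n\leq r$, the functional $\pi L_n$ is a constant multiple of $\pi$, with the same constant on $M^{[r]}_{\Lambda'}$ and on $M^{[r+1]}_{\Gamma'}$. Apply $\pi$ to Theorem \ref{thm:main}(ii).
\end{proof}

\section{Degeneration limit of Painlev\'e $\tau$ functions}\label{sec:tau}

\subsection{Painlev\'e equations and $\tau$ functions}

Put $H=\partial_t\log\tau$, $h=tH$ and $\zeta=t(t-1)H$. The $\sigma$-forms of the sixth, fifth and fourth Painlev\'e equations are
\begin{align}
\bigl(t(t-1)\zeta''\bigr)^2&=-2\det\begin{pmatrix}
2\theta_0^2&t\zeta'-\zeta&\zeta'+\Theta\\
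t\zeta'-\zeta&2\theta_t^2&(t-1)\zeta'-\zeta\\
\zeta'+\Theta&(t-1)\zeta'-\zeta&2\theta_1^2
\end{pmatrix},\label{eq:P6}\\
(th'')^2&=\bigl(h-th'+2h'(h'-\theta)\bigr)^2-4\bigl((h'-\theta)^2-\theta_0^2\bigr)\bigl(h'^2-\theta_t^2\bigr),\label{eq:P5}\\
(H'')^2&=(tH'-H)^2-4(H'-\theta_*)\bigl(H'^2-\theta_t^2\bigr),\label{eq:P4}
\end{align}
where $\Theta=\theta_0^2+\theta_t^2+\theta_1^2-\theta_\infty^2$. For the determinant form, see \cite{ILTy}. The substitutions $\sigma_{\mathrm V}=h-\theta t/2-\theta^2/2$ and $\sigma_{\mathrm{IV}}=H+\theta_tt$ turn \eqref{eq:P5} and \eqref{eq:P4} into the equations $E_{\mathrm V}$ and $E_{\mathrm{IV}}$ of \cite{NN}.\footnote{The definition of $\tau_{\mathrm{IV}}$ in \cite{NN} has the factor $e^{\theta_*t^2/2}$ where we have $e^{\theta_tt^2/2}$. This appears to be a misprint: with the former factor, the terms of order $t^0$ in $E_{\mathrm{IV}}$ do not cancel for generic parameters.}

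From now on $\rho=0$. We use the following formula, conjectured in \cite{GIL,GIL2} and proved in \cite{ILTe,BS,GL}. It is moved here from $t=0$ to $t=\infty$ by the symmetry $\tau(t)\mapsto t^{-2\theta_t^2}\tau(1/t)$, $\theta_0\leftrightarrow\theta_\infty$. With $\sigma=\theta_\infty+b$, let
\begin{align*}
\F_{\mathrm{VI}}(b;t)&=t^{-2\theta_t^2}\bra{\theta_0^2}\Phi^{\theta_1^2}_{\theta_0^2,\sigma^2}(1)\,\Phi^{\theta_t^2}_{\sigma^2,\theta_\infty^2}(1/t)\ket{\theta_\infty^2},\\
C_{\mathrm{VI}}(b)&=\frac{\prod_{\varepsilon,\varepsilon'=\pm1}G(1+\theta_t+\varepsilon\theta_\infty+\varepsilon'\sigma)\,G(1+\theta_1+\varepsilon\theta_0+\varepsilon'\sigma)}{G(1+2\sigma)\,G(1-2\sigma)} .
\end{align*}
Then, for generic parameters, $\tau_{\mathrm{VI}}(t)=\sum_ne^{2\pi in\varrho}C_{\mathrm{VI}}(b+n)\F_{\mathrm{VI}}(b+n;t)$ satisfies \eqref{eq:P6}.

The equations are understood formally, as follows. Each of the three series has the form $U\sum_nX^nf_n$ with $f_n\in t^{-n^2}\C[[1/t]]$. Here $U$ and $X$ have rational logarithmic derivatives, and $X$ is proportional to $e^{2\pi i\varrho}$ and is treated as an indeterminate. For generic parameters $H$ lies in the differential ring $\C[X^{\pm1}]((1/t))$, and the equation is an identity in this ring. Once it is multiplied by a suitable power of $\tau$, each of its coefficients is a finite sum, which for $\mathrm V$ and $\mathrm{IV}$ is entire in the parameters. In this form the equation makes sense for all parameters, and it suffices to prove it for generic ones.

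\subsection{Expansion of $\tau$ functions at $t=\infty$}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
We carry out the two degenerations in parallel, the second one using the result of the first. Each passes from an old series in a variable $s$ to a new series in $t=1/w$. We apply Section \ref{sec:degeneration} with $\Delta=\theta_t^2$ and $\beta=-\sqrt2\,b$, so that $\gamma=\theta_t^2-b^2$, and with the following data.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|c}
&r&(c_0,\ldots,c_{r+1})&\text{old parameters}&s&\delta\\\hline
\mathrm{VI}\to\mathrm V&0&(\sqrt2\,\theta,\,1/\sqrt2)&\theta_1,\theta_\infty=\frac1{2\epsilon}\pm\frac\theta2&\epsilon t&-\epsilon^{-2}\\
\mathrm V\to\mathrm{IV}&1&(\sqrt2\,\theta_*,\,0,\,1/\sqrt2)&\theta_0,\theta=\frac{\theta_*}2\pm\frac1{2\epsilon^2}&(1-\epsilon t)/\epsilon^2&-\epsilon
\end{array}
\]

\medskip
\noindent\textbf{Step 1. The blocks.}
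Up to a factor independent of $w$, the block $\F_{\mathrm{old}}(b;s)$ is $w^{2\Delta}$ times the value of $\pi$ on \eqref{eq:rearranged}. For $r=0$ and $\Delta'=\theta_0^2$, this follows from homogeneity in $(z,w)$.

For $r=1$ we have $\bra0\Phi(z)=z^{-2\theta_0^2}\bra{\theta_0^2}e^{L_1/z}$, where the exponential is defined because $L_1-\tilde\Lambda_1$ is locally nilpotent. Indeed, \eqref{eq:comm} for $n=1$ shows that $z^{2\theta_0^2}\bra0\Phi(z)e^{-L_1/z}$ is independent of $z$, and \eqref{eq:comm} for $n\leq0$ identifies it at $1/z=0$. By \eqref{eq:ward}, $L_1$ acts on $w^{2\Delta}\Phi(w)\ket\Lambda$ as $\Lambda_1-\partial_t$. So, up to a constant, $e^{L_1/z}$ replaces $t$ by $t-1/\epsilon$. Finally, $\Lambda=(\eta\theta,\eta^2/4)$ with $\eta=-1/\epsilon$. The rescaling $L_n\mapsto\eta^nL_n$ reduces this weight to $(\theta,1/4)$ and changes the variable to $\eta(t-1/\epsilon)=s$.

The constant factors can be read from the leading terms $s^{\theta_\infty^2-\theta_t^2-(\theta_\infty+b)^2}$ of $\F_{\mathrm{VI}}$ and $s^{2b(\theta-b)}e^{bs}$ of $\F_{\mathrm V}$. Replace $b$ by $b+n$ and put $P=w^{r+1}(w-\epsilon)$. The factors with exponent quadratic in $n$ are $\epsilon^{-n^2}$ (for $r=0$) or $\epsilon^{2n^2}$ (for $r=1$) from the constant, and $(-P/\epsilon)^{n^2}$ from $e(w)(1-w/z)^A$. Hence
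\begin{equation}\label{eq:blocks}
\F_{\mathrm{old}}(b+n;s)=U\,V^n\,\delta^{n^2}P^{n^2}\,\mathcal B_n(w,\epsilon),
\end{equation}
where $\mathcal B_n$ is the series of Corollary \ref{cor:blocks} for $b+n$. By Remark \ref{rem:prefactor},
\[
\partial_w\log U=\frac{2\Delta}w+\beta J-\gamma\frac{P'}P,\qquad
\partial_w\log V=-\sqrt2\,J+2b\frac{P'}P .
\]
By Corollary \ref{cor:blocks} and \eqref{eq:formula}, the same formulas with $\delta^{n^2}$ omitted and $\epsilon=0$ describe $\F_{\mathrm{new}}(b+n;t)$.

\medskip
\noindent\textbf{Step 2. The Fourier coefficients.}
Up to a geometric progression, a sequence $C_n$ of nonzero numbers is determined by the ratios $C_{n+1}C_{n-1}/C_n^2$. Since $G(x+2)G(x)=xG(x+1)^2$, these ratios for our three series, including the sign in $\tau_{\mathrm V}$, are the values at $b+n$ of
\begin{gather*}
K_{\mathrm{VI}}(b)=\frac{\prod_\pm\bigl(\theta_t^2-(\sigma\pm\theta_\infty)^2\bigr)\bigl(\theta_0^2-(\sigma\pm\theta_1)^2\bigr)}{16\sigma^4(4\sigma^2-1)^2},\\
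K_{\mathrm V}(b)=(b^2-\theta_t^2)\bigl((b-\theta)^2-\theta_0^2\bigr),\qquad
K_{\mathrm{IV}}(b)=(b^2-\theta_t^2)(b-\theta_*).
\end{gather*}
In both rows of the table, $\delta^2K_{\mathrm{old}}$ lies in $\mathcal O$ and equals $K_{\mathrm{new}}$ at $\epsilon=0$. Define $d_n\in\mathcal O$ by $d_0=d_1=1$ and $d_{n+1}d_{n-1}=\delta^2K_{\mathrm{old}}(b+n)\,d_n^2$. Then \eqref{eq:blocks} gives
\begin{equation}\label{eq:tau}
\tau_{\mathrm{old}}(s)=\mathrm{const}\cdot U\sum_{n\in\Z}X^n\,d_n\,P^{n^2}\,\mathcal B_n(w,\epsilon),
\end{equation}
where $X$ is a constant multiple of $e^{2\pi i\varrho}V$. The series $\tau_{\mathrm{new}}(t)$ has the same expression with $\epsilon=0$.

\medskip
\noindent\textbf{Step 3. The equations.}
By \eqref{eq:JQ}, the ring $\mathcal O[X^{\pm1}][[w]][P^{-1}]$ contains $1/w$ and $J$. So it is a differential subring of $\C(\epsilon)[X^{\pm1}]((w))$. The sum in \eqref{eq:tau} is $1+O(w)$, so this subring contains $H=\partial_t\log\tau_{\mathrm{old}}$. Setting $\epsilon=0$, with $X$ fixed, is a homomorphism of differential rings and sends $H$ to $\partial_t\log\tau_{\mathrm{new}}$. It remains to check that $\epsilon^2$ times the old equation is polynomial in $\epsilon,t,H,H',H''$ and reduces to the new equation at $\epsilon=0$. Primes now denote derivatives in $t$.

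For $\mathrm{VI}\to\mathrm V$ we have $\zeta=(\epsilon t-1)h$ with $h=tH$, and $\theta_1^2-\theta_\infty^2=\theta/\epsilon$. Multiply the last row and the last column in \eqref{eq:P6} by $\epsilon$. All entries become polynomial in $\epsilon$, and at $\epsilon=0$ we get
\[
(th'')^2=-2\det\begin{pmatrix}
2\theta_0^2&h-th'&\theta-h'\\
h-th'&2\theta_t^2&h'\\
\theta-h'&h'&1/2
\end{pmatrix}.
\]
Expanding the determinant gives \eqref{eq:P5}.

For $\mathrm V\to\mathrm{IV}$ we have $h=s\partial_s\log\tau_{\mathrm V}=(t-1/\epsilon)H$ and $h_s=H'-\epsilon(H+tH')$. Therefore
\begin{gather*}
sh_{ss}=-\frac{H''}\epsilon+O(1),\qquad
h-sh_s+2h_s(h_s-\theta)=\frac{tH'-H}\epsilon+O(1),\\
(h_s-\theta)^2-\theta_0^2=(h_s-\theta_*)(h_s+\epsilon^{-2}),
\end{gather*}
where $O(1)$ stands for a polynomial in $\epsilon,t,H,H',H''$. Thus $\epsilon^2$ times \eqref{eq:P5} reduces to \eqref{eq:P4}.
\end{proof}

\begin{thebibliography}{99}
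\bibitem{BPZ} A.~A.~Belavin, A.~M.~Polyakov and A.~B.~Zamolodchikov, \emph{Infinite conformal symmetry in two-dimensional quantum field theory}, Nucl. Phys. B \textbf{241} (1984), 333--380.
\bibitem{BS} M.~Bershtein and A.~Shchechkin, \emph{Bilinear equations on Painlev\'e $\tau$ functions from CFT}, Comm. Math. Phys. \textbf{339} (2015), 1021--1061.
\bibitem{CDO} N.~K.~Chidambaram, M.~Do{\l}\c{e}ga and K.~Osuga, \emph{$b$-Hurwitz numbers from Whittaker vectors for $\mathcal W$-algebras}, arXiv:2401.12814.
\bibitem{G} D.~Gaiotto, \emph{Asymptotically free $\mathcal N=2$ theories and irregular conformal blocks}, arXiv:0908.0307.
\bibitem{GT} D.~Gaiotto and J.~Teschner, \emph{Irregular singularities in Liouville theory and Argyres--Douglas type gauge theories}, JHEP \textbf{12} (2012), 050.
\bibitem{GIL} O.~Gamayun, N.~Iorgov and O.~Lisovyy, \emph{Conformal field theory of Painlev\'e VI}, JHEP \textbf{10} (2012), 038.
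\bibitem{GIL2} O.~Gamayun, N.~Iorgov and O.~Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and III's}, J. Phys. A \textbf{46} (2013), 335203; arXiv:1302.1832.
\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, Comm. Math. Phys. \textbf{363} (2018), 1--58.
\bibitem{ILTe} N.~Iorgov, O.~Lisovyy and J.~Teschner, \emph{Isomonodromic tau-functions from Liouville conformal blocks}, Comm. Math. Phys. \textbf{336} (2015), 671--694.
\bibitem{ILTy} N.~Iorgov, O.~Lisovyy and Yu.~Tykhyy, \emph{Painlev\'e VI connection problem and monodromy of $c=1$ conformal blocks}, JHEP \textbf{12} (2013), 029.
\bibitem{KZ} M.~Kazarian and P.~Zograf, \emph{Virasoro constraints and topological recursion for Grothendieck's dessin counting}, Lett. Math. Phys. \textbf{105} (2015), 1057--1084.
\bibitem{K} A.~Kent, \emph{Singular vectors of the Virasoro algebra}, Phys. Lett. B \textbf{273} (1991), 56--62; arXiv:hep-th/9204097.
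\bibitem{LNR} O.~Lisovyy, H.~Nagoya and J.~Roussillon, \emph{Irregular conformal blocks and connection formulae for Painlev\'e V functions}, J. Math. Phys. \textbf{59} (2018), 091409; arXiv:1806.08344.
\bibitem{MFF} F.~G.~Malikov, B.~L.~Feigin and D.~B.~Fuchs, \emph{Singular vectors in Verma modules over Kac--Moody algebras}, Funct. Anal. Appl. \textbf{20} (1986), 103--113.
\bibitem{MY} K.~Mimachi and Y.~Yamada, \emph{Singular vectors of the Virasoro algebra in terms of Jack symmetric polynomials}, Comm. Math. Phys. \textbf{174} (1995), 447--455.
\bibitem{N15} H.~Nagoya, \emph{Irregular conformal blocks, with an application to the fifth and fourth Painlev\'e equations}, J. Math. Phys. \textbf{56} (2015), 123505; arXiv:1505.02398.
\bibitem{N26a} H.~Nagoya, \emph{Neveu--Schwarz irregular vertex operators, decomposition theorems, and bilinear operators}, arXiv:2608.12727.
\bibitem{N26b} H.~Nagoya, \emph{A combinatorial formula and a Hilbert scheme realization of a rank-one Virasoro irregular conformal block}, arXiv:2610.39786.
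\bibitem{NN} H.~Nagoya and H.~Nakagawa, \emph{Degeneration limits of Virasoro vertex operators and Painlev\'e $\tau$ functions}, arXiv:2601.11111.
\end{thebibliography}

\end{document}
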